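\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[The property (T) threshold for triangle complexes]{Generalized triangle groups, Ramanujan diagrams,\\ and the threshold for property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubotzky, Manning and Wilton answered a Dehn filling question of Agol and Wise using $k$--fold triangle groups with $k\geq 18$. We give counterexamples for every $k\geq 16$, and show that for $k\leq 14$ all sufficiently long fillings have the Haagerup property. The latter result follows from a sharp threshold. A group acting properly on a simply connected triangle complex with links of large girth has the Haagerup property if each edge lies in at most $14$ triangles, and this is false for $15$.
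\end{abstract}

\maketitle

\section{Introduction}

Agol \cite[Problem 14]{Ago14} and Wise \cite[Problem 13.16]{Wis14} proposed the following strengthening of the Malnormal Special Quotient Theorem.

\begin{question}\label{q:AW}
Let $G$ be a virtually special hyperbolic group and $\mc P$ a finite almost malnormal family of quasiconvex subgroups. Must every sufficiently long peripherally finite Dehn filling of $(G,\mc P)$ be virtually special?
\end{question}

Such a filling is obtained by killing a finite index normal subgroup $N_P$ of each $P\in\mc P$. A statement holds for \emph{all sufficiently long} fillings if it holds once the $N_P$ avoid some finite subset of $G\smallsetminus\{1\}$. It holds for \emph{arbitrarily long} fillings if every such finite subset is avoided by some filling which satisfies it.

Lubotzky, Manning and Wilton \cite{LMW19} showed that the answer is negative. For $k\geq2$ they considered the free group
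\[
G_0=\langle\, a_m,b_m,c_m\ (1\leq m\leq k-1)\mid a_mb_mc_m=1\,\rangle ,
\]
with three peripheral subgroups, generated by the $a_m$, by the $b_m$ and by the $c_m$. (In their notation $a_m=x_1^mx_2^{-m}$, and so on.) The peripherally finite fillings of this pair are the \emph{$k$--fold triangle groups}.

\begin{theorem}[\cite{LMW19}]
If $k=p+1$, where $p\geq17$ is a prime congruent to $1$ modulo $4$, then there are arbitrarily long $k$--fold triangle groups which are infinite and have property (T). Such groups are not virtually special.
\end{theorem}

They also point out that other expanders can be used, which reaches $k=17$ and all large odd $k$. In this paper we ask how small $k$ can be. Recall that a group has the \emph{Haagerup property} if it admits a metrically proper affine isometric action on a Hilbert space. No infinite subgroup of such a group has property (T).

\begin{theorem}\label{thm:groups}\leavevmode
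\begin{enumerate}
\item\label{it:big} For every $k\geq16$ there are arbitrarily long $k$--fold triangle groups which are not virtually special. For $k\geq17$ they can be chosen to have property (T).
\item\label{it:small} For $k\leq14$, all sufficiently long $k$--fold triangle groups have the Haagerup property.
\end{enumerate}
\end{theorem}

Part \eqref{it:small} is a special case of a theorem about triangle complexes. The \emph{valence} of an edge is the number of triangles containing it, and the \emph{girth} of a complex is the least girth of a vertex link. A complex has \emph{type $(k_1,k_2,k_3)$} if its vertices are properly colored by $1,2,3$ and each edge which misses the color $i$ has valence at most $k_i$. Put $\theta(k)=\arcsin(1/\sqrt k)$.

\begin{theorem}\label{thm:threshold}
Let $k_1,k_2,k_3\geq2$.
\begin{enumerate}
\item\label{it:H} Suppose $\theta(k_1)+\theta(k_2)+\theta(k_3)>\pi/4$. There are $g$ and $c_0>0$ with the following property. For each simply connected complex $X$ of type $(k_1,k_2,k_3)$ and girth at least $g$, the group of color-preserving automorphisms acts by affine isometries on a Hilbert space $\mc H$, and there is an equivariant map $\Phi\colon X^{(0)}\to\mc H$ with
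\[
\|\Phi(x)-\Phi(y)\|^2\geq c_0\, d(x,y).
\]
If $k_1=k_2=k_3$, no coloring is needed and the full automorphism group acts.
\item\label{it:T} Suppose $\theta(k_1)+\theta(k_2)+\theta(k_3)<\pi/4$. For every $g$, some infinite hyperbolic group with property (T) acts freely and cocompactly on a simply connected complex of type $(k_1,k_2,k_3)$ and girth at least $g$.
\end{enumerate}
\end{theorem}

Since $3\theta(k)>\pi/4$ exactly when $k<8+4\sqrt3=14.92\ldots$, we obtain:

\begin{corollary}\label{cor:14}
There is a constant $g$ such that every group acting properly on a simply connected triangle complex, of girth at least $g$ and with all valences at most $14$, has the Haagerup property. If $14$ is replaced by $15$, no such constant exists.
\end{corollary}

The examples of valence $15$ are Dehn fillings of finite index subgroups of $G_0$, where the subgroup depends on the girth (Remark \ref{rem:virtual}).

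Some bound on the girth is necessary, since Caprace, Conder, Kaluba and Witzel \cite{CCKW22} found infinite hyperbolic $5$--fold triangle groups with property (T). Their examples have a link of girth $4$. The closest earlier results in the direction of Theorem \ref{thm:threshold}\eqref{it:H} are those of Ashcroft \cite{Ash20,Ash21}, who assumes that the links have well separated cutsets, and of Caprace, Lou\'e and Thom \cite{CLT26}, who prove an alternative between property (T) and the Haagerup property for certain groups acting on hyperbolic buildings. We assume nothing about the links except bounds on degree and girth. In particular they may be Ramanujan graphs.

Question \ref{q:AW} arose from the residual finiteness problem for hyperbolic groups, which has now been settled negatively \cite{OAI26} (see also \cite{ST26}). That construction does not produce arbitrarily long fillings of a fixed pair, and we do not use it.

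Theorem \ref{thm:threshold}\eqref{it:H} is proved in Section \ref{sec:hilbert}, by gluing together Euclidean structures on the stars of the vertices. For $k=16$ we find links inside quotients of a Bruhat--Tits tree by \emph{non-uniform} lattices (Section \ref{sec:expanders}). These links just fail to meet the strict inequality in the spectral criterion for property (T). We show in Section \ref{sec:spectral} that the weak inequality already rules out virtual specialness.

We do not treat equality in Theorem \ref{thm:threshold}, and we leave the following open.

\begin{question}
Do arbitrarily long $k$--fold triangle groups with property (T) exist for $k=15$ and $k=16$? For $k\leq15$, are all sufficiently long $k$--fold triangle groups virtually special?
\end{question}

\subsection{Conventions}
A \emph{triangle complex} is a connected, locally finite simplicial complex of dimension $2$. Distances are measured in the $1$--skeleton. We write $\lk(w)$ and $\St(w)$ for the link and the closed star of a vertex $w$, and $B_n(w)$ for the set of vertices within distance $n$ of $w$. In a colored complex, an edge has \emph{type $i$} if it misses the color $i$, and a vertex $y$ of $\lk(w)$ has the type of the edge $wy$. For a finite graph $L$ we write $A$ for the adjacency operator and $\lambda_2(L)$ for its second largest eigenvalue, counted with multiplicity.

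\section{Triangle groups and their complexes}\label{sec:background}

Let $\Theta_k$ be the graph with two vertices joined by $k$ edges. Each peripheral subgroup of $G_0$ is identified with $\pi_1\Theta_k$, so a $k$--fold triangle group is specified by three connected finite regular covers of $\Theta_k$. The filling is long precisely when the three covers have large girth. Indeed, cycles of length less than $g$ come from finitely many nontrivial conjugacy classes in $\pi_1\Theta_k$, and each nontrivial element survives in the deck group of every cover of large enough girth.

\begin{theorem}[{\cite[Section 3]{LMW19}}]\label{thm:LMW}
If the three covers have girth at least $7$, then the associated $k$--fold triangle group acts properly and cocompactly on a CAT$(-1)$ triangle complex whose links are these covers. If in addition each cover has $\lambda_2<k/2$, then the group has property (T).
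\end{theorem}

A CAT$(-1)$ complex of this kind has no free faces, so its geodesics extend indefinitely \cite[II.5.10]{BH99}. The group is therefore infinite, as well as hyperbolic.

Now let $X$ be any simply connected triangle complex of girth at least $6$. A set $Z$ of vertices is \emph{convex} if it contains all geodesics between its points. Let $N(Z)$ consist of $Z$ and all neighbors of $Z$. The complex $X$ is systolic, and we use three standard consequences \cite{Che00,JS06}: $X$ is flag; it has no induced cycles of length $4$ or $5$; and $N(Z)$ is convex whenever $Z$ is. In particular, balls are convex.

\begin{lemma}\label{lem:convex}
Let $Z$ be convex.
\begin{enumerate}
\item[(P1)] The neighbors in $Z$ of a vertex $y\notin Z$ are pairwise adjacent. In particular there are at most two.
\item[(P2)] Adjacent vertices $y,y'\in N(Z)\smallsetminus Z$ have a common neighbor in $Z$.
\end{enumerate}
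\end{lemma}
\begin{proof}
Two non-adjacent neighbors would put $y$ on a geodesic between points of $Z$. This proves (P1). For (P2), choose neighbors $z,z'\in Z$ of $y,y'$ with $d(z,z')$ minimal. If $d(z,z')=3$, then $y$ lies on a geodesic from $z$ to $z'$, which is impossible. If $d(z,z')$ is $1$ or $2$, then by minimality the path $z,y,y',z'$ and a geodesic from $z'$ to $z$ form an induced cycle of length $4$ or $5$. So $z=z'$.
\end{proof}

\section{Building a Hilbert space}\label{sec:hilbert}

In this section we prove Theorem \ref{thm:threshold}\eqref{it:H}. We construct a compatible family of quadratic forms on functions on $X^{(0)}$, and obtain $\mc H$ from the dual forms. The gluing rule comes from Gaussian Markov fields and chordal matrix completion \cite{GJSW84}. Compare also Bo\.zejko's products of positive definite kernels \cite{Boz89}. Those constructions glue along a tree-like pattern, whereas we must also close up the cycles in the links.

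All our forms are unchanged by adding a constant to the function. We call a form \emph{definite} if it is positive on nonconstant functions. If $Y\subset Y'$ are finite complexes, a form $E'$ on functions on the vertices of $Y'$ \emph{reduces} to a form $E$ for $Y$ if
\[
E(f)=\min\{E'(f') : f'|_Y=f\}\quad\text{for all }f.
\]
Reduction is transitive. We also use the following fact about Schur complements. If $K$ is a positive definite matrix, then minimizing $a^{\mathsf T}K^{-1}a$ over some of the coordinates gives the form defined by the inverse of the principal submatrix of $K$ on the remaining coordinates.

\subsection{The setup}
By hypothesis we can choose numbers $0<\beta_i<\theta_i<\theta(k_i)$ such that $\beta_1+\beta_2+\beta_3=\pi/4$ and $\theta_i-\beta_i$ does not depend on $i$. Put $\tau_i=\tan^2\theta_i$, so that
\begin{equation}\label{eq:tau}
(k_i-1)\tau_i<1 .
\end{equation}
Let $\Delta$ be the Euclidean triangle whose sides of types $i$ and $j$ meet at the angle $\pi/2-\beta_i-\beta_j$, scaled so that its shortest side has length $1$. If the $k_i$ are equal we take $\beta_i=\pi/12$. Then $\Delta$ is equilateral and the $\tau_i$ are equal, and the types can be ignored in everything that follows.

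Identify each triangle of $X$ with $\Delta$, and extend functions on vertices affinely over triangles. For a triangle $t$ let $D_t(f)=|\nabla (f|_t)|^2$. Let $Y$ be a finite subcomplex and $e$ an edge of $Y$ of type $i$, lying in $m$ triangles of $Y$. Let $\partial_ef$ be the slope of $f$ along $e$. Let $n$ be the vector of the $m$ derivatives of $f$ in the directions normal to $e$ and pointing into these triangles. Let $C$ be the $m\times m$ matrix with $1$ on the diagonal and $-\tau_i$ elsewhere. Its eigenvalues are among $1+\tau_i$ and $1-(m-1)\tau_i$, so it is positive definite by \eqref{eq:tau}. Define
\[
Q_{e,Y}(f)=(\partial_ef)^2+n^{\mathsf T}C^{-1}n,
\qquad
M_Y=\sum_{e\subset Y}Q_{e,Y}-2\sum_{t\subset Y}D_t .
\]
If $t$ is the only triangle of $Y$ containing $e$, then $Q_{e,Y}=D_t$.

\subsection{Forms on stars}
Fix two types $i\ne j$. A graph is \emph{admissible} if each of its edges joins a vertex of type $i$ to one of type $j$, and these vertices have degrees at most $k_i$ and $k_j$ respectively. Write $\tau(y)$ for $\tau_i$ or $\tau_j$, according to the type of $y$. The cone $w*L$ on an admissible graph is made of copies of $\Delta$, whose angles at $w$ have cosine $c=\sin(\beta_i+\beta_j)$. On the cone we use the coordinates
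\[
a(y)=\frac{f(y)-f(w)}{|wy|}\qquad(y\in L).
\]
For vertices $x,y$ of an admissible tree, joined by the geodesic $x=y_0,\dots,y_d=y$, define $K(x,y)$ by $K(x,y_0)=1$, $K(x,y_1)=c$ and
\begin{equation}\label{eq:rec}
K(x,y_{m+1})=c\,(1+\tau(y_m))\,K(x,y_m)-\tau(y_m)\,K(x,y_{m-1}).
\end{equation}
This number depends only on $d$ and the type of $x$.

\begin{lemma}\label{lem:tree}
There is $\eta>0$ such that, for every finite admissible tree $\Sigma$, the matrix $K_\Sigma=(K(x,y))_{x,y\in\Sigma}$ is symmetric, satisfies $K_\Sigma\geq2\eta I$, and
\[
M_{w*\Sigma}(f)=a^{\mathsf T}K_\Sigma^{-1}a .
\]
\end{lemma}
\begin{proof}
Each edge of $\Sigma$ lies in one triangle of the cone. Omitting the cone from the notation, we get
\begin{equation}\label{eq:cone}
M=\sum_{y}Q_{wy}-\sum_{yz}D_{wyz},
\end{equation}
summed over the vertices and edges of $\Sigma$. The normal derivative at $wy$ into the triangle $wyz$ is $n_z=(a(z)-c\,a(y))/s$, where $s=\sqrt{1-c^2}$.

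Root $\Sigma$ at a vertex $x$. For a child $z$ of $x$ put $\xi_z=a(z)-c\,a(x)$. Then $Q_{wx}$ is $a(x)^2$ plus a positive definite form in these $\xi_z$. If $y\neq x$ has parent $y^-$, put for each child $z$ of $y$
\[
\xi_z=s\,\bigl(n_z+\tau(y)\,n_{y^-}\bigr)=a(z)-c\,(1+\tau(y))\,a(y)+\tau(y)\,a(y^-).
\]
Completing the square shows that $n^{\mathsf T}C^{-1}n$ is $n_{y^-}^2$ plus a positive definite form in these $\xi_z$. Since $D_{wyy^-}=a(y)^2+n_{y^-}^2$, that positive definite form is $Q_{wy}-D_{wyy^-}$.

Summing over $y$, we see that $M$ is $a(x)^2$ plus a positive definite form in $(\xi_z)_{z\neq x}$. The change of variables is unitriangular, so $M$ is positive definite in $a$. Its minimum subject to $a(x)=1$ equals $1$, and is attained when all $\xi_z$ vanish. By \eqref{eq:rec} this means $a=K(x,\cdot)$. Hence $K(x,\cdot)$ is the column of $M^{-1}$ indexed by $x$, and so $M^{-1}=K_\Sigma$.

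Finally, the degrees are bounded, so \eqref{eq:cone} gives $M\leq\sum_yQ_{wy}\leq\|a\|^2/(2\eta)$ for a constant $\eta>0$.
\end{proof}

We fix one $\eta$ which works for all three pairs of types. The next lemma transfers $K$ from trees to graphs with cycles. It is where the precise choice of parameters matters.

\begin{lemma}\label{lem:link}
There is $g\geq12$ such that each finite admissible graph $L$ of girth at least $g$ carries a symmetric matrix $K_L\geq\frac{\eta}{2}I$ with $K_L(x,y)=K(x,y)$ whenever $d_L(x,y)\leq5$. These matrices are preserved by type-preserving isomorphisms.
\end{lemma}
\begin{proof}
Let $\bT$ be the $(k_i,k_j)$--biregular tree. We first show that $K$ is a bounded operator on $\ell^2(\bT)$. Two steps of \eqref{eq:rec} are given by the matrix
\[
\begin{pmatrix}c(1+\tau_i)&-\tau_i\\1&0\end{pmatrix}
\begin{pmatrix}c(1+\tau_j)&-\tau_j\\1&0\end{pmatrix}
\]
or by the product in the other order. The determinant is $\tau_i\tau_j$ and the trace is $c^2(1+\tau_i)(1+\tau_j)-\tau_i-\tau_j$. The eigenvalues are non-real if and only if
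\[
(\sqrt{\tau_i}-\sqrt{\tau_j})^2<c^2(1+\tau_i)(1+\tau_j)<(\sqrt{\tau_i}+\sqrt{\tau_j})^2 .
\]
Multiplying by $\cos^2\theta_i\cos^2\theta_j$ turns this into
\[
\sin^2(\theta_i-\theta_j)<\sin^2(\beta_i+\beta_j)<\sin^2(\theta_i+\theta_j),
\]
which holds because $|\theta_i-\theta_j|=|\beta_i-\beta_j|<\beta_i+\beta_j<\theta_i+\theta_j<\pi/2$. So both eigenvalues have modulus $\sqrt{\tau_i\tau_j}$, and $K(x,y)=O(\rho^{d(x,y)})$ with $\rho=(\tau_i\tau_j)^{1/4}$.

Put $b=\sqrt{(k_i-1)(k_j-1)}$, so that $\rho\sqrt b<1$ by \eqref{eq:tau}. Fix an end of $\bT$ and a positive weight $\omega$ on vertices which is multiplied by $\sqrt b$ at each step towards that end. There are $O(b^{d-m})$ vertices $y$ at distance $d$ from $x$ which are reached by $m$ steps towards the end and $d-m$ steps away from it. For each of them $\omega(y)=b^{m-d/2}\omega(x)$. Therefore
\[
\sum_y|K(x,y)|\,\omega(y)=O\Bigl(\sum_{d\geq0}(d+1)(\rho\sqrt b)^d\Bigr)\,\omega(x),
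\]
and $K$ is bounded by the Schur test. By Lemma \ref{lem:tree}, $K\geq2\eta I$.

Let $F=(K-\eta I)^{1/2}$. It commutes with type-preserving automorphisms, so $F(x,y)$ depends only on $d(x,y)$ and the type of $x$. Let $F_R$ be obtained from $F$ by replacing the entries with $d(x,y)>R$ by zero. As $R\to\infty$, each column of $F_R$ converges in $\ell^2$ to that of $F$, so $F_R^2\to K-\eta I$ entrywise. Let $K'$ agree with $K-\eta I-F_R^2$ on pairs at distance at most $5$, and vanish elsewhere. There are finitely many orbits of such pairs. So we can fix $R$ such that the absolute row sums of $K'$ are at most $\eta/2$. Put $g=2R+12$.

Given $L$, attach trees to its vertices to form a biregular graph $\widehat L$ of the same girth. Define $F_R$ and $K'$ on $\widehat L$ by the same functions of distance and type as on $\bT$. Then $F_R^2+\eta I+K'\geq\frac\eta2I$ on $\ell^2(\widehat L)$. Balls of radius $R+5$ in $\widehat L$ are isomorphic to balls in $\bT$, so this operator has the entries $K(x,y)$ at distance at most $5$. Let $K_L$ be its restriction to $L$.
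\end{proof}

From now on $X$ is as in Theorem \ref{thm:threshold}\eqref{it:H}, with $g$ large enough for all three pairs of types. For each vertex $w$, define a definite form on $\St(w)$ by
\[
S_w(f)=a^{\mathsf T}K_{\lk(w)}^{-1}a .
\]
Edges have length at least $1$, so
\begin{equation}\label{eq:upper}
S_w(f)\leq\frac2\eta\sum_{y\in\lk(w)}(f(y)-f(w))^2 .
\end{equation}
If $\Sigma\subset\lk(w)$ is a subtree of diameter at most $5$, then distances in $\Sigma$ agree with distances in $\lk(w)$. Lemmas \ref{lem:tree} and \ref{lem:link} therefore show that
\begin{equation}\label{eq:reduce}
S_w\text{ reduces to }M_{w*\Sigma}.
\end{equation}

\subsection{Gluing the stars}
For a finite nonempty set $W$ of vertices, let $Y(W)=\bigcup_{w\in W}\St(w)$ and
\[
E_W=M_{Y(W)}+\sum_{w\in W}\bigl(S_w-M_{\St(w)}\bigr).
\]
Note that $E_{\{w\}}=S_w$, and that the definition involves no ordering of $W$.

\begin{definition}
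Let $w\notin W$ and $\sigma=W\cap\lk(w)$. We say that $w$ is \emph{attachable} to $W$ if:
\begin{enumerate}
\item[(A1)] $\sigma$ is nonempty and spans a connected subgraph of $\lk(w)$ of diameter at most $3$;
\item[(A2)] every neighbor $y\notin W$ of $w$ which has a neighbor in $W$ has a neighbor in $\sigma$.
\end{enumerate}
We write $W\nearrow W'$ if $W'$ is obtained from $W$ by successively adding attachable vertices.
\end{definition}

\begin{lemma}\label{lem:attach}
Let $w$ be attachable to $W$, and let $\Sigma$ be the union of $\sigma$ and the edges of $\lk(w)$ which meet $\sigma$. Then $\Sigma$ is a tree and
\begin{equation}\label{eq:step}
E_{W\cup\{w\}}=E_W+S_w-M_{w*\Sigma}.
\end{equation}
The form $E_{W\cup\{w\}}$ reduces to $E_W$, and is definite if $E_W$ is.
\end{lemma}
\begin{proof}
By (A1), $\Sigma$ is connected of diameter at most $5$. As the girth is at least $12$, it is a tree and an induced subgraph of $\lk(w)$. Clearly $w*\Sigma\subset\St(w)\cap Y(W)$. By (A2) and flagness, every vertex of $\St(w)\cap Y(W)$ lies in $w*\Sigma$. Hence $\St(w)\cap Y(W)=w*\Sigma$.

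Each edge of $w*\Sigma$ contains $w$ or a vertex of $W$. So the triangles of $X$ through it either all lie in $\St(w)$ or all lie in $Y(W)$. Comparing the terms for each edge and each triangle now gives
\[
M_{Y(W)\cup\St(w)}=M_{Y(W)}+M_{\St(w)}-M_{w*\Sigma},
\]
which is \eqref{eq:step}.

To extend a function from $Y(W)$ to $Y(W\cup\{w\})$ is to extend its restriction from $w*\Sigma$ to $\St(w)$. By \eqref{eq:reduce}, the minimum of $S_w-M_{w*\Sigma}$ over these extensions is $0$. This proves the reduction. Suppose $E_W$ is definite and $E_{W\cup\{w\}}(f)\leq0$. Then $f$ is constant on $Y(W)$, so $S_w(f)=0$, and $f$ is constant.
\end{proof}

\begin{lemma}\label{lem:chain}
If $Z\subset Z'$ are finite nonempty convex sets, then $Z\nearrow Z'$.
\end{lemma}
\begin{proof}
The sets $Z_m=Z'\cap N^m(Z)$ are convex, and $Z_{m+1}\subset N(Z_m)$ by convexity of $Z'$. So we may assume $Z'\subset N(Z)$. We claim that any $w\in Z'\smallsetminus W$ is attachable to any $W$ with $Z\subset W\subset Z'$.

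By (P1), $Z\cap\lk(w)$ spans a vertex or an edge. By (P2), each other vertex of $\sigma$ is adjacent to a vertex of this set. This gives (A1). For (A2), let $y\notin W$ be adjacent to $w$ and to $z\in W$. If $y\in Z'$, then $y$ and $w$ have a common neighbor in $Z$ by (P2). If $y\notin Z'$, then (P1) for $Z'$ shows that $z\in\sigma$.
\end{proof}

To prove properness we also need to start from a geodesic, which need not be convex.

\begin{lemma}\label{lem:geodesic}
Let $\gamma=\{x_0,\dots,x_n\}$ be a geodesic. Then $\{x_0\}\nearrow\gamma\nearrow B_n(x_0)$.
\end{lemma}
\begin{proof}
There are no induced $4$--cycles, so
\begin{equation}\label{eq:square}
\parbox{0.8\textwidth}{if $y$ is adjacent to $x_i$ and to some $x_m$ with $m<i$, then $m\geq i-2$, and $y$ is equal or adjacent to $x_{i-1}$.}
\end{equation}
Thus $x_i$ is attachable to $\{x_0,\dots,x_{i-1}\}$, with $\sigma=\{x_{i-1}\}$.

Write $B_m=B_m(x_0)$. It remains to show that $\gamma\cup B_m\nearrow\gamma\cup B_{m+1}$ for $0\leq m<n$. By (P1), the vertex $x_{m+2}$, if it exists, has at most one neighbor $p\neq x_{m+1}$ in $B_{m+1}$, and $p$ is adjacent to $x_{m+1}$. Add $p$ first, if it exists, and then the other missing vertices of $B_{m+1}$ in any order. Let $w$ be the vertex being added to the current set $W$.

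If $w\neq p$ then $\sigma\subset B_{m+1}$, and (A1) follows as in Lemma \ref{lem:chain}. If $w=p$ then $\sigma$ consists of $B_m\cap\lk(w)$, the vertex $x_{m+1}$, which is adjacent to a vertex of that set by (P2), and $x_{m+2}$. So (A1) holds again.

For (A2), let $y\notin W$ be adjacent to $w$ and to $z\in W$. If $y\in B_{m+1}$, apply (P2) to $B_m$. So assume $d(x_0,y)=m+2$. If $z\in B_{m+1}$, then $z\in\sigma$ by (P1). Otherwise $z$ is $x_{m+2}$ or $x_{m+3}$. In both cases $y$ is adjacent to $x_{m+2}$, using (P1) for $B_{m+2}$ in the second. If $w=p$, then $x_{m+2}\in\sigma$ and we are done. If $w\ne p$, then (P2) gives a common neighbor $z'\in B_{m+1}$ of $y$ and $x_{m+2}$. This vertex is $x_{m+1}$ or $p$, so it lies in $W$, and $z'\in\sigma$ by (P1).
\end{proof}

\subsection{The affine action}

\begin{proof}[Proof of Theorem \ref{thm:threshold}\eqref{it:H}]
Lemmas \ref{lem:attach} and \ref{lem:chain}, starting from a single vertex, show that $E_Z$ is definite for every finite nonempty convex set $Z$. Let $\mu$ be a finitely supported real function on $X^{(0)}$ with sum zero. Choose a finite convex $Z$ containing its support, and put
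\[
\|\mu\|^2=\max_f\frac{\bigl(\sum_x\mu(x)f(x)\bigr)^2}{E_Z(f)},
\]
where $f$ runs over the nonconstant functions on $Y(Z)$. Any two choices of $Z$ lie in a common ball $Z'$, and $E_{Z'}$ reduces to both forms. So $\|\mu\|$ does not depend on $Z$.

On functions supported in a given $Z$, this norm is dual to a Euclidean norm. It therefore comes from an inner product, and it is invariant under color-preserving automorphisms. Let $\mc H$ be the completion. Fix a vertex $o$ and put $\Phi(x)=\delta_x-\delta_o$. This map is equivariant for the affine isometric action $\alpha\cdot\mu=\alpha\mu+\delta_{\alpha o}-\delta_o$.

Let $\gamma=\{x_0,\dots,x_n\}$ be a geodesic with $n\geq1$, and put $k=\max k_i$. Define $f$ on $Y(\gamma)$ by $f(x_i)=i$ and, for $y\notin\gamma$, by letting $f(y)$ be the least $i$ such that $y$ is adjacent to $x_i$. By \eqref{eq:square}, a neighbor $y$ of $x_i$ has $f(y)=i$ unless $y=x_{i\pm1}$ or $y$ spans a triangle with $x_{i-1}x_i$. There are at most $k$ vertices of the latter kind, and they satisfy $|f(y)-i|\leq2$. So $S_{x_i}(f)\leq(4+8k)/\eta$ by \eqref{eq:upper}.

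Apply \eqref{eq:step} along $\gamma$. The subtracted forms are nonnegative by Lemma \ref{lem:tree}, so
\[
E_\gamma(f)\leq\sum_{i=0}^nS_{x_i}(f)\leq(n+1)(4+8k)/\eta .
\]
By Lemma \ref{lem:geodesic}, $f$ has an extension on which $E_{B_n(x_0)}$ takes the value $E_\gamma(f)$. Hence
\[
\|\Phi(x_n)-\Phi(x_0)\|^2\geq\frac{n^2}{E_\gamma(f)}\geq\frac{\eta}{8+16k}\,n .\qedhere
\]
\end{proof}

Taking $k_1=k_2=k_3=14$ gives the first assertion of Corollary \ref{cor:14}. Together with Theorem \ref{thm:LMW}, this proves Theorem \ref{thm:groups}\eqref{it:small}.

\section{Spectral obstructions}\label{sec:spectral}

\subsection{The angle criterion}
The following refinement of the criterion of \.Zuk and Ballmann--\'Swi\k{a}tkowski \cite{BS97} is known; see \cite{DJ02,EJ10,Kas11}. We include a proof of the form we need.

\begin{proposition}\label{prop:angle}
Let $X$ be a simply connected colored triangle complex whose edges of type $i$ have valence exactly $k_i\geq2$. Let $\Gamma$ act on $X$ freely and cocompactly, preserving colors. Suppose that each link with vertices of types $i$ and $j$ has $\lambda_2\leq\varepsilon_{ij}\sqrt{k_ik_j}$, where $0\leq\varepsilon_{ij}<1$. If $\sum_{i<j}\arccos\varepsilon_{ij}>\pi$, then $\Gamma$ has property (T).
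\end{proposition}
\begin{proof}
Suppose not. By Shalom's theorem \cite{Sha00}, $\Gamma$ has nonzero reduced first cohomology with coefficients in some orthogonal representation $V$. So there is a nonzero equivariant $V$--valued $1$--cocycle $\omega$ on $X$ which is orthogonal to the coboundaries. This means that at each vertex $v$, the function $a_v(y)=\omega(vy)$ on $\lk(v)$ has sum zero.

The means of $a_v$ on the two sides $U_i,U_j$ of $\lk(v)$ therefore have nonpositive inner product. Subtracting them, we get
\[
\sum_{yz\subset\lk(v)}\langle a_v(y),a_v(z)\rangle\leq\varepsilon_{ij}\sqrt{k_ik_j}\,\|a_v|_{U_i}\|\,\|a_v|_{U_j}\| .
\]
Choose one triangle from each orbit. The values of $\omega$ on their sides form a single Euclidean triangle in the direct sum of copies of $V$ indexed by these orbits. Let $u_i,u_j$ be its sides of types $i,j$, directed away from their common vertex. Summing the inequality over orbits of vertices and applying Cauchy--Schwarz gives $\langle u_i,u_j\rangle\leq\varepsilon_{ij}\|u_i\|\|u_j\|$.

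If no side is zero, the angles of this triangle sum to more than $\pi$, which is absurd. If one side is zero, the other two coincide, and they vanish because $\varepsilon_{ij}<1$. Then $\omega=0$, a contradiction.
\end{proof}

\subsection{The critical case}
When $\lambda_2=k/2$ the argument above no longer excludes harmonic cocycles, but it forces them to be eigenfunctions on every link. We use this to exclude the cocycles which come from hyperplanes.

\begin{proposition}\label{prop:critical}
Let $X$ be a simply connected triangle complex of girth at least $20$, in which every edge has valence $16$ and every link has $\lambda_2\leq8$. Then no group acting properly and cocompactly on $X$ is virtually special.
\end{proposition}
\begin{proof}
Suppose otherwise. After passing to finite index, we have a group $\Gamma$ acting freely and cocompactly both on $X$ and on a CAT$(0)$ cube complex. It is non-elementary hyperbolic. By Sageev's theorem \cite{Sag95}, some hyperplane stabilizer $H$ has codimension one, so that $H\backslash X$ has more than one end. The subgroup $H$ is quasiconvex and has infinite index.

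\emph{Step 1: a harmonic function.} Choose a function $u_0$ from the vertices of $H\backslash X$ to $\{0,1\}$ which takes each value infinitely often, and such that $du_0$ has finite support. Schreier graphs of infinite index quasiconvex subgroups of $\Gamma$ are nonamenable \cite{Kap02}. So $d$ has closed range on $\ell^2(H\backslash X^{(0)})$, and some $\varphi\in\ell^2$ minimizes $\|d(u_0-\varphi)\|$. The function $u=u_0-\varphi$ is harmonic and has finite energy $\|du\|^2$. It is not constant, since no constant differs from $u_0$ by an $\ell^2$ function. Lift $u$ to $X$, and put $a_v(y)=u(y)-u(v)$ for $y\in\lk(v)$.

\emph{Step 2: each $a_v$ is an eigenfunction.} In any triangle, the sum over the three corners $v$ of $a_v(y)a_v(z)$ is half the sum of $(du)^2$ over the three sides. Summing over the triangles of $H\backslash X$ gives the absolutely convergent identity
\[
\sum_{v\in H\backslash X^{(0)}}\bigl(\langle Aa_v,a_v\rangle-8\|a_v\|^2\bigr)=0 .
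\]
Each $a_v$ has sum zero, so each term is at most zero. Hence all terms vanish, and $Aa_v=8a_v$ for every $v$.

Fix $y\in\lk(v)$, and let $s_d$ be the sum of $a_v$ over the sphere of radius $d$ about $y$ in $\lk(v)$. By the girth assumption, $s_1=8s_0$, $s_2=48s_0$, and $s_{d+1}=8s_d-15s_{d-1}$ for $2\leq d\leq8$. By induction $|s_{d+1}|\geq5|s_d|$ for $d\leq 8$. The sphere of radius $9$ has $16\cdot15^8$ vertices, so Cauchy--Schwarz gives
\begin{equation}\label{eq:deloc}
a_v(y)^2\leq\frac{16\cdot15^8}{25^9}\,\|a_v\|^2\leq\frac1{90}\|a_v\|^2 .
\end{equation}

\emph{Step 3: $du$ vanishes far from an orbit.} Fix a vertex $o$. Choose $\delta$ and $\kappa$ so that geodesic triangles in $X^{(1)}$ are $\delta$--slim and the orbit $Ho$ is $\kappa$--quasiconvex. Let $v$ be a vertex with $d(v,Ho)>\kappa+\delta$. We show that $a_v=0$.

Call a neighbor $z$ of a vertex $y\neq o$ \emph{outward} if $d(o,z)=d(o,y)+1$. By Lemma \ref{lem:convex}, $y$ has at most two neighbors closer to $o$, and each of its other non-outward neighbors is adjacent in $\lk(y)$ to one of these. So at most $34$ neighbors of $y$ are not outward.

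Let $V_0=\{v\}$, and let $V_{n+1}$ be the set of outward neighbors of vertices of $V_n$. Put $m_n=\sum_{y\in V_n}\|a_y\|^2$, and let $e_n$ be the sum of $(du)^2$ over the edges from $V_n$ to $V_{n+1}$. By \eqref{eq:deloc} we have $e_n\geq(1-\frac{34}{90})m_n$ and $e_n\leq\frac2{90}m_{n+1}$. Hence $m_{n+1}\geq28\,m_n$.

On the other hand, suppose that $y$ and $hy$ both lie in $V_n$, where $h\in H$. Form a geodesic triangle from a side $[o,ho]$, a side from $o$ to $hy$ through $v$, and a side from $ho$ to $hy$ through $hv$. The vertex $v$ is not within $\delta$ of the first side, so it is within $\delta$ of the third. Since $d(v,hy)=n=d(hv,hy)$, it follows that $d(v,hv)\leq2\delta$. Only finitely many $h$ satisfy this. So each $H$--orbit meets $V_n$ in a number of points bounded independently of $n$. As $u$ has finite energy on $H\backslash X$, the sequence $m_n$ is bounded. Therefore $m_0=0$.

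\emph{Step 4.} Only finitely many $H$--orbits of vertices lie within $\kappa+\delta$ of $Ho$. By Step 3, every value of $u$ is taken on one of them. So the harmonic function $u$ attains its maximum and is constant, contradicting Step 1.
\end{proof}

\section{Finding the expanders}\label{sec:expanders}

\subsection{Links from Ramanujan diagrams}
Let $q$ be a prime power. Let $\mc T$ be the Bruhat--Tits tree of $\SL_2(\bF_q((1/t)))$, which is $(q+1)$--regular. For a congruence subgroup $\Lambda'<\SL_2(\bF_q[t])$, let $L^2(\Lambda'\backslash\mc T)$ be the space of $\Lambda'$--invariant functions on vertices for which $\sum_v|f(v)|^2/|\Lambda'_v|$ is finite, the sum being over orbits. The next theorem rests on Drinfeld's proof of the Ramanujan conjecture for $\mathrm{GL}_2$ over function fields \cite{Dri88}.

\begin{theorem}[Morgenstern \cite{Mor94}]\label{thm:diagram}
On the orthogonal complement in $L^2(\Lambda'\backslash\mc T)$ of the indicator functions of the two bipartition classes, the adjacency operator has norm at most $2\sqrt q$.
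\end{theorem}

(The result is usually stated for principal congruence subgroups, and it passes to overgroups.) Morgenstern \cite{Mor95} built concentrators from finite pieces of these quotients. We use the same idea, with a piece that is $q$--regular.

\begin{proposition}\label{prop:covers}
For each prime power $q\geq5$, the graph $\Theta_q$ has connected finite regular covers of arbitrarily large girth with $\lambda_2\leq2\sqrt q$.
\end{proposition}
\begin{proof}
Let $\Lambda$ consist of the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\bF_q[t])$ with $a\equiv d\equiv1$ and $c\equiv0$ modulo $t$. The standard apartment of $\mc T$ has consecutive vertices $v_n$, $n\in\bZ$, where $v_n$ is fixed by exactly those matrices with $\deg a,\deg d\leq0$, $\deg b\leq n$ and $\deg c\leq-n$. Thus the stabilizers in $\Lambda$ of $v_0$ and $v_{-1}$ are
\[
U=\begin{pmatrix}1&\bF_q\\0&1\end{pmatrix}\qquad\text{and}\qquad
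V=\begin{pmatrix}1&0\\t\,\bF_q&1\end{pmatrix}.
\]
The stabilizers of $v_1$ and $v_{-2}$ contain $U$ and $V$ respectively, and have order $q^2$. So neither of these two vertices lies in $\Lambda v_0\cup\Lambda v_{-1}$. Since $U\cap V=1$, the group $U$ acts simply transitively on the $q$ neighbors of $v_0$ other than $v_1$. Likewise $V$ acts simply transitively on the $q$ neighbors of $v_{-1}$ other than $v_{-2}$.

Let $\mc S$ be the subgraph of $\mc T$ \emph{induced} on $\Lambda v_0\cup\Lambda v_{-1}$. By the above it is $q$--regular, and $\Lambda$ acts simply transitively on its edges. The map sending a matrix to $(b+c/t)\bmod t$ is a homomorphism $\Lambda\to\bF_q$ which is bijective on $U$ and on $V$. Its kernel $\Lambda_0$ therefore acts freely on $\mc S$, with quotient $\Theta_q$.

For a nonzero polynomial $N$, let $\Lambda'$ consist of the elements of $\Lambda_0$ congruent to the identity modulo $N$. This is a congruence subgroup, normal in $\Lambda$. The finite graph $L=\Lambda'\backslash\mc S$ is a regular cover of $\Theta_q$.

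Let $f$ be a function on $L$ with sum zero on each side. Lift it to $\mc S$ and extend it by zero to $\mc T$. This changes neither $\|f\|$ nor $\langle Af,f\rangle$, because $\mc S$ is induced and $\Lambda'$ acts freely on it. By Theorem \ref{thm:diagram}, $\langle Af,f\rangle\leq2\sqrt q\,\|f\|^2$. Hence $\lambda_2(L)\leq2\sqrt q<q$, and in particular $L$ is connected.

A cycle of length less than $g$ in $L$ gives, after conjugating in $\Lambda$, a nontrivial element of $\Lambda'$ which moves $v_0$ by less than $g$. Only finitely many elements of $\Lambda$ move $v_0$ so little. When $\deg N$ is large, none of the nontrivial ones lies in $\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}\eqref{it:big}]
For $k=16$, use a cover from Proposition \ref{prop:covers}, of girth at least $20$, for all three peripheral subgroups. Since $2\sqrt{16}=8$, Theorem \ref{thm:LMW} and Proposition \ref{prop:critical} show that the filling is not virtually special.

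For $k=17$ we have $2\sqrt{17}<17/2$, so the same construction gives property (T) by Theorem \ref{thm:LMW}. An infinite group with property (T) is not virtually special.

Now let $k>17$. Identify each peripheral subgroup with $F_{k-1}$, and let $F_{16}$ be generated by the first $16$ generators. Let $\mc B\subset F_{k-1}\smallsetminus\{1\}$ be finite, and large enough that avoiding it forces girth at least $7$. By Baumslag's lemma \cite{Bau62}, some retraction $r\colon F_{k-1}\to F_{16}$ kills no element of $\mc B$. By the case $k=17$, there is a finite index normal subgroup $N'\lhd F_{16}$ which avoids $r(\mc B)$ and defines a $17$--fold triangle group $\Gamma'$ with property (T).

The subgroup $N=r^{-1}(N')$ avoids $\mc B$ and defines an infinite $k$--fold triangle group $\Gamma$. Sending each generator to the generator of the same name gives a homomorphism $\Gamma'\to\Gamma$. It is onto, because $F_{16}$ surjects onto $F_{k-1}/N$. So $\Gamma$ has property (T).
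\end{proof}

\subsection{Random branched covers}
We need two facts about a uniformly random homomorphism $\phi_n$ from a free group $F$ of finite rank at least two to the symmetric group on $n$ points.

\begin{theorem}\label{thm:random}\leavevmode
\begin{enumerate}
\item\label{it:nica} \textup{\cite{Nic94}} For $w\in F\smallsetminus\{1\}$, the expected number of fixed points of $\phi_n(w)$ is bounded independently of $n$.
\item\label{it:strong} \textup{\cite{CGTvH26}; see also \cite{Cas24}.} Fix $r\geq1$, and let $\rho_n$ be the representation of $F$ on the functions of sum zero on ordered $r$--tuples of distinct points. Let $z$ be a square matrix over the group algebra of $F$, and let $\varepsilon>0$. With probability tending to $1$, the norm of $\rho_n(z)$ is at most $\varepsilon$ plus the norm of $z$ in the regular representation.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:threshold}\eqref{it:T}]
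We may assume $g\geq7$. Let $J$ be the join of three sets of sizes $k_1,k_2,k_3$. Its edges of type $i$ have valence $k_i$, and its links are complete bipartite graphs. Let $J^\circ$ be the complement of the vertices. It deformation retracts onto a graph in which each link embeds. So $F=\pi_1J^\circ$ is free, and the fundamental group of each link injects into $F$.

The action of $F$ on $r$--tuples through $\phi_n$ defines a finite cover of $J^\circ$, and hence a cover $L_v$ of each link $\lk(v)$. A cycle of length less than $g$ in some $L_v$ forces one of finitely many nontrivial elements of $F$ to fix an $r$--tuple, and thus to fix at least $r$ points. These elements do not depend on $r$ or $n$. By Theorem \ref{thm:random}\eqref{it:nica} and Markov's inequality, we can fix $r$ so that, for all large $n$, every $L_v$ has girth at least $g$ with probability at least $1/2$.

Suppose $\lk(v)$ has vertices of types $i$ and $j$. On functions pulled back from $\lk(v)$, the adjacency operator of $L_v$ has the simple eigenvalues $\pm\sqrt{k_ik_j}$, and its other eigenvalues are zero. On the orthogonal complement it is $\rho_n(z_v)$ for a fixed matrix $z_v$. In the regular representation, $z_v$ is the adjacency operator of a disjoint union of $(k_i,k_j)$--biregular trees. Its norm there is
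\[
\sqrt{k_i-1}+\sqrt{k_j-1}=\sqrt{k_ik_j}\,\sin\bigl(\theta(k_i)+\theta(k_j)\bigr).
\]
By hypothesis,
\[
\sum_{i<j}\arccos\sin\bigl(\theta(k_i)+\theta(k_j)\bigr)=\frac{3\pi}2-2\sum_i\theta(k_i)>\pi .
\]
So Theorem \ref{thm:random}\eqref{it:strong} provides a cover in which all the $L_v$ have girth at least $g$ and satisfy the spectral hypothesis of Proposition \ref{prop:angle}. In particular they are connected.

Complete this cover by coning off each $L_v$, and let $\Gamma$ be the fundamental group of the resulting finite complex. Give each triangle the shape of an equilateral hyperbolic triangle with angles $2\pi/7$. The complex is then locally CAT$(-1)$, so its universal cover is a CAT$(-1)$ simplicial complex without free faces. Thus $\Gamma$ is infinite and hyperbolic. It has property (T) by Proposition \ref{prop:angle}.
\end{proof}

Taking $k_1=k_2=k_3=15$ completes the proof of Corollary \ref{cor:14}.

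\begin{remark}\label{rem:virtual}
The group $G_0$ is the fundamental group of $k$ triangles glued along their boundaries, with the vertices removed. When all $k_i$ equal $k$, the space $J^\circ$ covers this one: label the vertices of each color by $\bZ/k$, and send a triangle to the sum of its labels. So for $k\geq15$, each group $\Gamma$ above is obtained from a finite index subgroup of $G_0$ by killing its intersections with the conjugates of the peripheral subgroups.

The graphs $L_v$ need not be regular covers of $\Theta_k$, and this is why Theorem \ref{thm:groups} says nothing about $k=15$. Regular covers of $\Theta_{15}$ with unbounded girth and $\lambda_2<15/2$ would give $k$--fold triangle groups with property (T) for all $k\geq15$. Since $2\sqrt{14}=7.48\ldots$, such covers would be very nearly Ramanujan.
\end{remark}

\end{document}
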